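\documentclass[aps,pre,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref,times}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sx}{s^{\mathrm{ex}}}
\newcommand{\sid}{s^{\mathrm{id}}}
\newcommand{\hG}{h_{\mathrm{G}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lim}{\overline{Lim}}

\begin{document}

\title{Exact Late-Time Relation between Entropy and Kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The steady-state entropy of a material is known to be bounded by the entropy of its many-particle propagator, and the latter by a function of the self-diffusion coefficient $D$. We determine what is lost in both inequalities. First, we prove a sharper bound on the propagator entropy, which holds arbitrarily far from equilibrium and requires neither a finite relaxation time nor Markovian dynamics. Second, we prove that it becomes an equality at late times for soft repulsive Brownian particles in any pure phase, at equilibrium or driven by transverse forces of any strength. With the thermodynamic limit taken first, the propagator entropy per particle in $d$ dimensions is $\sx+(d/2)\ln(4\pi eDt)+o(1)$, where $\sx$ is the excess entropy. This gives an exact entropy--diffusion relation without adjustable parameters. It also fixes the entropy of particle exchanges, previously estimated in mean field.
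\end{abstract}

\maketitle

The entropy of a material is a property of its instantaneous configurations, whereas a diffusion coefficient describes how one configuration turns into another. Nevertheless, the two are strongly correlated in many fluids. Exact statements connecting them are scarce, particularly for interacting particles and away from equilibrium.

The most general such statement is due to Sorkin, Diamant, and Ariel (SDA)~\cite{SDA}. They considered Markovian steady states in which configurations of indistinguishable particles become independent after a finite time $\tau$, and obtained
\begin{equation}
 s\le h(\tau)\le \frac d2\ln(4\pi eD\tau).
 \label{eq:SDA}
\end{equation}
Here $s$ and $h$ are the entropies per particle of the steady state and of the many-particle propagator. In this work we strengthen the second inequality by the full excess entropy, up to an explicit error that decays with time, using neither of their assumptions. For a broad class of interacting systems we then replace both inequalities by late-time equalities.

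The interest in such relations goes back to the empirical law of Rosenfeld~\cite{Rosenfeld} and Dzugutov~\cite{Dzugutov}, according to which a suitably scaled $D$ is exponential in the excess entropy. Reference~\cite{Dyre} reviews its successes and failures. Analytical versions exist for one particle in a random potential~\cite{Dean}, and a recent survey~\cite{Perspective} presents Eq.~\eqref{eq:SDA} as the available general bound. The entropy of matching two snapshots, which is central below, arises in particle tracking~\cite{Chertkov} and has been studied for displaced Poisson points~\cite{Poisson}. Our concern is with interacting particles.

Equation~\eqref{eq:SDA} has two limitations. First, conserved particles generally lack a finite $\tau$. For equilibrium Brownian dynamics, for example, the intermediate scattering function is a positive mixture of exponentials and never vanishes. Second, suppose that $\tau$ does exist and the density $\rho$ is uniform. The van Hove function at time $\tau$ then equals $\rho$, so its self part is at most $\rho$. If that part is Gaussian, the right-hand side of Eq.~\eqref{eq:SDA} is at least $d/2-\ln\rho$. For $d\ge2$ the resulting bound on $s$ is thus no better than the ideal-gas value, $1-\ln\rho$. To go further one must evaluate the discarded terms.

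\textit{Derivation outline}. Let $N$ identical particles be at steady state in a periodic cube of volume $V=N/\rho$. Their labeled positions at times $0$ and $t$ are $\X$ and $\Y$. With $H$ denoting Shannon entropy, we define
\begin{equation}
 Ns=H(\Y)-\ln N!,\qquad Nh(t)=H(\Y|\X),
\end{equation}
and assume that both are finite. The excess entropy is $\sx=s-\sid\le0$, where $\sid=\ln V-N^{-1}\ln N!\to1-\ln\rho$. We write the covariance of the unwrapped displacement of one particle as $2\mD_t t$, assumed finite and nonsingular, and set
\begin{equation}
 \hG(t)=\frac d2\ln(4\pi eD_t t),\qquad D_t=(\det\mD_t)^{1/d}.
\end{equation}

To specify $\Y$ one can give the unlabeled set $\tilde\Y$ and then the assignment $\pi$ of labels to its points. The chain rule gives the identity
\begin{equation}
 h(t)=s-m(t)+\ln z(t).
 \label{eq:identity}
\end{equation}
The mutual information $Nm=I(\X;\tilde\Y)$ measures the remaining memory. The label entropy $N\ln z=H(\pi|\X,\tilde\Y)$ defines an effective number $z$ of exchange partners per particle. The first inequality of Eq.~\eqref{eq:SDA} amounts to assuming $m=0$ and using $z\ge1$.

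We bound $z$ from above by revealing the labels in random order, as in Radhakrishnan's proof of Bregman's theorem~\cite{Radha}. This leads to our first result (Supplementary Material, Sec.~\ref{sec:ineq}),
\begin{equation}
 h(t)+m(t)\le \sx+\hG(t)+\epsilon(t),
 \label{eq:ineq}
\end{equation}
where
\begin{subequations}
\label{eq:eps}
\begin{align}
 \epsilon&=\ln(1+\chi)+(1+\eta)\ln(1+\eta)-\eta\ln\eta,\\
 \eta&=\frac1N\sum_{\q}e^{-t\q\cdot\mD_t\q}
 \;\xrightarrow{N\to\infty}\;\frac{1}{\rho(4\pi D_tt)^{d/2}},\\
 \chi&=\frac1N\sum_{\q\ne0}S(\q)\,e^{-t\q\cdot\mD_t\q}.
\end{align}
\end{subequations}
The sums run over the wavevectors of the box, and $S(\q)$ is the static structure factor.

Equation~\eqref{eq:ineq} holds for every $N$ and $t$. The dynamics may be inertial, active, or non-Markovian, and the diffusion may be anomalous. If $S(\q)$ is bounded and the diffusion is normal, then $\epsilon=O(t^{-d/2}\ln t)$. The bound is stronger than $h\le\hG$ as soon as $\epsilon<|\sx|$. The reason is that, however far the particles travel, their end points must have the steady-state correlations. Their displacements therefore never become independent.

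The harder question is whether the displacements have any \emph{other} lasting correlations. We settle it for the dynamics
\begin{equation}
 d\x_i=-(\one+\Gamma)\nabla_iU\,dt+\sqrt2\,d\B_i,
 \label{eq:model}
\end{equation}
where $U=\sum_{i<j}v(\x_i-\x_j)$ and the $\B_i$ are independent Brownian motions. The pair potential $v\ge0$ is smooth, even, of finite range, and of any strength. The matrix $\Gamma$ is any constant antisymmetric $d\times d$ matrix. For $\Gamma=0$ the system is at equilibrium. Otherwise, transverse forces drive steady currents while preserving the Boltzmann distribution~\cite{Ghimenti}.

We first let $N\to\infty$ at fixed $\rho$, along a sequence on which the correlation functions, $s$, $h(t)$, and $\mD_t$ converge. Every sequence has such a subsequence. Our only hypothesis is static: the limiting state is a \emph{pure phase}, meaning that it is ergodic under translations. This holds at low density~\cite{Ruelle}, but we impose no restriction on $\rho$ or $d$.

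Under these conditions $\mD_t$ tends to a positive-definite matrix $\mD$ and, with $D=(\det\mD)^{1/d}$,
\begin{equation}
 \lim_{t\to\infty}\Big[h(t)-\frac d2\ln(4\pi eDt)\Big]=\sx .
 \label{eq:central}
\end{equation}
This is our central result. It shows that Eq.~\eqref{eq:ineq} is asymptotically sharp. Together with Eqs.~\eqref{eq:identity} and~\eqref{eq:ineq} it gives
\begin{equation}
 m(t)\to0,\qquad z(t)=\frac{\rho}{e}\,(4\pi eDt)^{d/2}\,[1+o(1)].
 \label{eq:z}
\end{equation}
Thus, at late times the first gap in Eq.~\eqref{eq:SDA} is $\ln z$, which diverges, and the second is exactly $|\sx|$.

For finitely many coordinates diffusing in a periodic landscape, the analog of Eq.~\eqref{eq:central} is a consequence of classical homogenization~\cite{Norris}. In the thermodynamic limit, central limit theorems are known for one tagged particle~\cite{KV,tagged}, as is the asymptotic independence of tagged particles in lattice gases~\cite{Quastel}. These results do not determine $h$, which involves all the displacements at once and at microscopic resolution.

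The proof (Sec.~\ref{sec:eq}) accordingly has two parts. We show that the information which $\Y$ retains about $\X$ is almost unchanged if the positions are rounded to a small fraction of the diffusion length. We then couple all $N$ displacements to independent Gaussian vectors, with mean-square error $o(t)$ per particle. The rounded positions supply the Gaussian term of Eq.~\eqref{eq:central}, and the finer scales supply $\sx$.

It is natural to define an entropic diffusion coefficient by $D_h=\lim_{t\to\infty}e^{2h(t)/d}/(4\pi et)$. It measures the growth of the configuration-space volume covered by the propagator. Equation~\eqref{eq:central} then reads
\begin{equation}
 D_h=D\,\exp[(2/d)\,(s-\sid)].
 \label{eq:rosenfeld}
\end{equation}
This has Rosenfeld's form, with the exponent $2/d$ identified by SDA, a prefactor of one, and no relaxation time. It relates two late-time coefficients, however, and is not a proof of the empirical law.

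SDA arrived at an inequality of the empirical form, $D\ge D_{\rm s}e^{2\sx/d}$, from the mean-field estimate $z\sim\rho(D_{\rm s}t)^{d/2}$, with $D_{\rm s}$ a short-time coefficient. Equation~\eqref{eq:z} confirms the power of $t$ but shows that the coefficient is $D$ itself. When the exact $z$ is used in their argument, $D$ cancels and only $\sx\le0$ remains.

\textit{Example: Ideal gas}. For $v=0$ one has $\sx=0$ and $h=\hG$, so Eq.~\eqref{eq:central} is immediate. This is the Poisson setting of Ref.~\cite{Poisson}, for which we claim no novelty. Equation~\eqref{eq:z} shows that interactions change its late-time label entropy only through $D$.

\textit{Example: Transverse driving}. The entropy production rate of Eq.~\eqref{eq:model} is $\E|\Gamma\nabla_1U|^2$ per particle, where $\E$ is the steady-state average. It can be made arbitrarily large without changing $\sx$. Hence the driving multiplies $D_h$ and $D$ by exactly the same factor.

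\textit{Example: Single file}. Impenetrable Brownian particles on a ring admit at most $N$ assignments of labels, so $\ln z\to0$ and $h\le s$. Meanwhile $\hG$ grows as $(1/4)\ln t$. Equation~\eqref{eq:ineq} holds, but it is not saturated. The equality therefore depends on the ability of particles to exchange places.

\textit{Summary}. Equation~\eqref{eq:ineq} is a relation between entropy and kinetics that needs no relaxation time. Equations~\eqref{eq:central}--\eqref{eq:rosenfeld} give its exact late-time form for soft Brownian particles. The inequality also covers hard cores, inertia, and non-Boltzmann steady states, whereas our proof of equality does not. We have not obtained a rate of convergence. Since $h$ is a many-particle quantity, the result does not by itself make entropy easier to measure. It does identify where the excess entropy resides in the late-time kinetics: it equals, up to sign, the total correlation per particle among the displacements and the initial configuration, beyond what a Gaussian single-particle propagator describes.

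\clearpage
\onecolumngrid
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section*{Exact Late-Time Relation between Entropy and Kinetics: Supplementary Material}

Section~\ref{sec:ineq} proves the general inequality, Eq.~\eqref{eq:ineq}. Section~\ref{sec:eq} proves the equality, Eq.~\eqref{eq:central}.

\section{Detailed Derivation of the Inequality}
\label{sec:ineq}

Let $g$ be the periodized Gaussian with the mean and covariance of the displacement $\Delta\x_1$. Periodization can only increase a density, so $-\E\ln g(\y_1-\x_1)\le\hG$. Define
\begin{equation}
 a_{\rm s}=\E\,g(\y_1-\x_1),\qquad a_{\rm d}=\E\sum_{i\ne1}g(\y_1-\x_i).
\end{equation}
The Fourier series of $g$ gives $a_{\rm s}\le\max g=\rho\eta$. It also gives $a_{\rm s}+a_{\rm d}=V^{-1}\sum_\q\hat g(\q)F(\q,t)$, where $F$ is the intermediate scattering function. We have $F(0,t)=N$, while $|F(\q,t)|\le S(\q)$ by stationarity and the Cauchy--Schwarz inequality. Hence $a_{\rm d}\le\rho(1+\chi)$.

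Give each point $\y$ of $\tilde\Y$ an independent mark $\theta$, uniform on $[0,1]$, and reveal the labels in order of decreasing marks. By the chain rule, $H(\pi|\X,\tilde\Y)$ is the sum of the conditional entropies of the successive labels. We bound each one by its cross entropy with the trial distribution proportional to $g(\y-\x_i)$ on the unused labels $i$.

The normalization of this distribution contains the term of the true label. Given $\theta$, it contains each other term with probability $\theta$, independently of the configuration. Averaging over the points and applying Jensen's inequality at fixed $\theta$, we find
\begin{equation}
 \ln z\le\hG+\int_0^1d\theta\,\ln(a_{\rm s}+\theta a_{\rm d})
 \le\hG+\int_0^1d\theta\,\ln\Big[\theta\rho(1+\chi)\Big(1+\frac\eta\theta\Big)\Big]
 =\hG+\ln\rho-1+\epsilon .
\end{equation}
Since $N!\ge(N/e)^N$, we have $\ln\rho-1\le-\sid$. Substitution in Eq.~\eqref{eq:identity} proves Eq.~\eqref{eq:ineq}.

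\section{Detailed Derivation of the Equality}
\label{sec:eq}

\subsection{Notation and Steady-State Bounds}
\label{sec:static}

Let $P\propto e^{-U}$ be the steady-state density, $b=-(\one+\Gamma)\nabla U$ the drift, and $\cL=\nabla^2+b\cdot\nabla$ the generator. The matrices $\Gamma$ and $\mD$ act on each particle separately. For an array $\Psi$, $|\Psi|$ is the Euclidean norm and $\|\Psi\|^2=\E|\Psi|^2/N$, with inner product $(\cdot,\cdot)$. Integration by parts gives $(\Psi,-\cL\Psi)=\|\nabla\Psi\|^2$. Constants $C$ depend only on $d,\rho,v,\Gamma$ and on any indicated arguments. We write $\Lim$ for $\limsup_{t\to\infty}\limsup_{N\to\infty}$.

Let $\mathcal Z_n=V^{-n}\int e^{-U}$ for $n\le N$ particles. Jensen's inequality in the last position gives $\mathcal Z_n\ge\mathcal Z_{n-1}/\zeta$, with $\zeta=\exp(\rho\int v)$. Because $v\ge0$, it follows that $-\ln\zeta\le\sx\le0$ and that the $k$-point correlation functions are at most $(\zeta\rho)^k$.

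Let $n_i$ count the particles within interaction range of particle $i$, itself included. Expanding in factorial moments, we see that $n_i$ has all exponential moments bounded uniformly in $N$. So does the number of particles in any fixed bounded region. Both $U_i=\sum_{j\ne i}v(\x_i-\x_j)$ and $|b_i|$ are at most $Cn_i$. Hence all moments of $e^{U_i}$, of $b_i$, and of $\sup_{t\le T}|\Delta\x_i(t)|$ at fixed $T$ are bounded uniformly in $N$.

Write the joint density of the two configurations as $P(\X)P(\Y)f(\X,\Y)$. For $t>0$ the function $f$ is smooth and positive, and the Fokker--Planck equation gives
\begin{equation}
 h=\ln V+\sx-\frac{I(\X;\Y)}N,\qquad
 \frac{dh}{dt}=J\equiv\frac1N\E|\nabla_\Y\ln f|^2 .
 \label{eq:J}
\end{equation}
By Girsanov's formula, the relative entropy of the trajectories with respect to free Brownian ones is $Nt\|b\|^2/4$. Thus $h(t)\ge-C(t)$.

Differentiating a correlation function inserts a force, so these functions are uniformly Lipschitz. Also, $h$ is monotone and locally bounded, and $t\mD_t$ is locally equicontinuous. The subsequences used in the main text therefore exist by the Arzel\`a--Ascoli and Helly theorems. Along them, the inclusion--exclusion series shows that the law of the configuration in a bounded region converges in total variation. The same holds for the configuration seen from particle 1. Passing to a further subsequence does not affect the claim.

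\subsection{Exchanging Two Particles}

Partition the box into cubic cells of side $\ell$. (When $\ell$ is held fixed as $N\to\infty$, it is adjusted slightly to divide the box.) Let $N_c$ be the number of particles in cell $c$, and let $\tau_{jk}$ exchange the positions of particles $j$ and $k$. We claim that any $C^1$ function $\Psi$ of the configuration, with values in a Hilbert space, satisfies
\begin{equation}
 \frac1N\E\sum_c\frac1{N_c}\sum_{j,k\in c}|\Psi-\Psi\circ\tau_{jk}|\le C\ell\,\|\nabla\Psi\| .
 \label{eq:exchange}
\end{equation}

Let $U_{jk}$ collect the terms of $U$ that involve $j$ or $k$, so that $0\le U_{jk}\le U_j+U_k$. Then $P\le Pe^{U_{jk}}$. Neither $Pe^{U_{jk}}$ nor $N_c$ changes as the two particles move within $c$. The $L^1$ Poincar\'e inequality on the cube $c\times c$ gives
\begin{equation}
 \int_{c\times c}|\Psi-\Psi\circ\tau_{jk}|\le2\int_{c\times c}|\Psi-\Psi_{\rm av}|\le C\ell\int_{c\times c}(|\nabla_j\Psi|+|\nabla_k\Psi|).
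\end{equation}
The left-hand side of Eq.~\eqref{eq:exchange} is therefore at most $(C\ell/N)\E\sum_j|\nabla_j\Psi|R_j$, with $R_j=e^{U_j}N_c^{-1}\sum_{k\in c}e^{U_k}$ for $j\in c$. By H\"older's inequality, $\sum_{j\in c}R_j^2\le\sum_{j\in c}e^{4U_j}$. Thus $\E\sum_jR_j^2\le CN$, and the Cauchy--Schwarz inequality proves the claim.

\subsection{Information below the Diffusion Length}
\label{sec:coarse}

Let $\cc_\ell$ list the cell occupied by each particle in $\Y$. We show that for every $\delta>0$ there are $\ell_*,\alpha>0$, independent of $N$ and $t$, such that
\begin{equation}
 \ell\ge\ell_*\ \ \text{and}\ \ \ell\sqrt J\le\alpha
 \qquad\Longrightarrow\qquad I(\X;\Y|\cc_\ell)\le\delta N .
 \label{eq:coarse}
\end{equation}
This is an entropic counterpart of the one- and two-block estimates of Ref.~\cite{GPV}. Halve $\ell$ repeatedly until reaching a side $r_0\in[\ell_*,2\ell_*)$. Then
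\begin{equation}
 I(\X;\Y|\cc_\ell)=\sum_{r=2r_0,4r_0,\ldots,\ell}I(\X;\cc_{r/2}|\cc_r)+I(\X;\Y|\cc_{r_0}).
 \label{eq:scales}
\end{equation}

\subsubsection{Large Cells}

Given $\cc_r$, we first reveal the number of particles in every subcell. By concavity of the logarithm, this costs an entropy of at most $2^d(V/r^d)\ln(1+\rho r^d)$. We then reveal the subcell $\beta_i\in\{1,\ldots,2^d\}$ of each particle in turn. Let $\cG_i$ consist of $\cc_r$, the subcell counts, and $\beta_1,\ldots,\beta_{i-1}$. The remaining information is $\sum_i[H(\beta_i|\cG_i)-H(\beta_i|\cG_i,\X)]$.

Choose $j$ uniformly among the labels $j\ge i$ in the cell of $i$, and let $\omega_{ij}$ be the probability of this choice. Given $(\X,\Y)$, the law of $\beta_j$ is proportional to the subcell counts not yet used. By the symmetry of $P$, this is also the law of $\beta_i$ given $\cG_i$. Hence $H(\beta_i|\cG_i)=H(\beta_j|\cG_i,\X)$.

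Replacing $\Y$ by $\tau_{ij}\Y$ turns $(\X,\cG_i,\beta_i)$ into $(\X,\cG_i,\beta_j)$, and it preserves $P$ and $\omega_{ij}$. Regard $\Psi(\Y)=\sqrt{f(\cdot,\Y)}$ as a unit vector of $L^2(P)$. The total variation distance between the laws of the two triples is then at most
\begin{equation}
 \delta_i=\E\sum_j\omega_{ij}|\Psi-\Psi\circ\tau_{ij}| .
\end{equation}
The function $f$ is invariant under a common relabeling of $\X$ and $\Y$. In $\sum_i\delta_i$ we may therefore average the weights over all orderings of the labels in a cell. The weights with $i\ne j$ add up to at most $N_c-1$, so their average per ordered pair is at most $1/N_c$. Since $\|\nabla\Psi\|^2=J/4$, Eq.~\eqref{eq:exchange} gives $\sum_i\delta_i\le CNr\sqrt J$.

Couple the two triples so that they differ with probability $p\le\delta_i$, and condition on whether they differ. This shows that the two conditional entropies differ by at most $-p\ln p-(1-p)\ln(1-p)+pd\ln2\le C\sqrt{\delta_i}$. Consequently,
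\begin{equation}
 \frac1NI(\X;\cc_{r/2}|\cc_r)\le\frac{2^d\ln(1+\rho r^d)}{\rho r^d}+C(r\sqrt J)^{1/2}.
\end{equation}
The sum in Eq.~\eqref{eq:scales} is thus at most $CN(\ell_*^{-d}\ln\ell_*+\sqrt\alpha)$.

\subsubsection{Small Cells}

Now take $r=r_0$. Let $\Y_c$ be the positions in cell $c$, and $\Y_{\bar c}$ the others. The chain rule gives
\begin{equation}
 I(\X;\Y|\cc_r)\le\sum_cI(\X,\Y_{\bar c};\Y_c|\cc_r)
 =\sum_c\big[I(\Y_{\bar c};\Y_c|\cc_r)+I(\X;\Y_c|\Y_{\bar c},\cc_r)\big].
 \label{eq:small}
\end{equation}
The first term obeys an area law~\cite{Wolf}. Given $\cc_r$, the two sets of positions are coupled only by the energy $U_\partial\ge0$ across the cell boundary. The symmetrized relative entropy between their joint law and the product of its marginals equals $\E_{\rm prod}U_\partial-\E_{\rm joint}U_\partial$. We bound $U_\partial$ by products of particle numbers in $O(r^{d-1})$ pairs of nearby unit boxes. Their second moments are bounded, so $I(\Y_{\bar c};\Y_c|\cc_r)\le Cr^{d-1}$.

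The second term is $\E\,\mathcal K_c$, where $\mathcal K_c$ is the relative entropy of the law of $\Y_c$ given $(\X,\Y_{\bar c},\cc_r)$ with respect to the conditional Boltzmann law. The corresponding relative Fisher informations $J_c$ satisfy $\E\sum_cJ_c=NJ$.

We use two standard facts~\cite{BGL}. For the uniform law on a cube of side $r$ in any dimension, relative entropy is at most $r^2$ times relative Fisher information. Reweighting the law by $e^{-W}$ multiplies this constant by at most $e^{\max W-\min W}$.

If $n$ particles are in $c$ or within interaction range of it, the energy varies by at most $Cn^2$ and its squared gradient is at most $Cn^3$. We obtain two bounds,
\begin{equation}
 \mathcal K_c\le r^2e^{Cn^2}J_c,\qquad \mathcal K_c\le 2r^2J_c+Cr^2n^3 ,
\end{equation}
the second by comparing directly with the uniform law. Using the first for $n\le n_0$ and the second otherwise gives
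\begin{equation}
 \frac1NI(\X;\Y|\cc_{r_0})\le\frac C{\ell_*}+C(\ell_*,n_0)\,J+C\ell_*^2\,\E[n^3;\,n>n_0].
\end{equation}
The last term vanishes as $n_0\to\infty$, uniformly in $N$, and $J\le\alpha^2/\ell_*^2$. Choosing $\ell_*$, then $n_0$, and then $\alpha$ proves Eq.~\eqref{eq:coarse}.

\subsection{Displacements as a Martingale}
\label{sec:mart}

We show that for every $\delta>0$ there are a constant $\kappa$ and $dN\times dN$ matrices $\sigma(\X)$, covariant under relabeling and with operator norm at most $\kappa$, such that
\begin{equation}
 \M(t)=\sqrt2\int_0^t\sigma\,d\B,\qquad \Lim\,t^{-1/2}\|\Delta\X(t)-\M(t)\|\le\delta .
 \label{eq:mart}
\end{equation}

\subsubsection{Removing the Drift}

This step adapts the resolvent method~\cite{KV,KLO}. Let $u_\lambda=(\lambda-\cL)^{-1}b$ for $\lambda=1,\frac12,\frac13,\ldots$. For smooth vector fields $\psi$,
\begin{equation}
 \lambda(\psi,u_\lambda)+\big(\nabla\psi,(\one+\nabla u_\lambda)(\one+\Gamma)\big)=0 .
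 \label{eq:weak}
\end{equation}
Taking $\psi=u_\lambda$ gives $\lambda\|u_\lambda\|^2+\|\nabla u_\lambda\|^2=-(\nabla u_\lambda,\one+\Gamma)$, so both terms are at most $C$.

Pass to a subsequence of $N$ on which all $\|u_\lambda\|$ converge, together with all inner products among the countably many matrices $\Gamma^p$ and $(\nabla u_\lambda)\Gamma^p$, $p\ge0$. The limits define a Hilbert space, on which right multiplication by $\Gamma$ is bounded and antisymmetric.

Let $w$ be a weak limit point of $\nabla u_\lambda$ as $\lambda\to0$. Equation~\eqref{eq:weak} implies $(\nabla u_\mu,(\one+w)(\one+\Gamma))=0$ for all $\mu$. Since $w$ lies in the closed span of the $\nabla u_\mu$, this determines it uniquely and gives
\begin{equation}
 \|w\|^2=-(w,\one+\Gamma)=\lim_{\lambda\to0}\big(\lambda\|u_\lambda\|^2+\|\nabla u_\lambda\|^2\big).
\end{equation}
Weak lower semicontinuity of the norm now forces $\lambda\|u_\lambda\|^2\to0$ and strong convergence of $\nabla u_\lambda$.

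It\^o's formula reads
\begin{equation}
 \Delta\X(t)=\sqrt2\int_0^t(\one+\nabla u_\lambda)\,d\B+u_\lambda(\X)-u_\lambda(\Y)+\lambda\int_0^tu_\lambda\,dt'.
\end{equation}
For $\lambda=1/\lceil t\rceil$ the last three terms have total norm at most $3\|u_\lambda\|=o(\sqrt t)$. By the strong convergence, Eq.~\eqref{eq:mart} holds with $\sigma$ replaced by $\one+\nabla u_\lambda$ at fixed $\lambda$, with an error that vanishes as $\lambda\to0$.

It follows that $\mD_t$ is Cauchy as $t\to\infty$, so its limit $\mD$ exists. For a unit vector $\mathbf e$, let $a=\mathbf e\cdot(\one+\nabla u_\lambda)_{11}\mathbf e$, where the subscript denotes the block of particle 1. Since $Pe^{U_1}$ does not depend on $\x_1$, we have $\E[e^{U_1}a]=\E e^{U_1}\ge1$. Thus $\E a^2\ge1/\E e^{2U_1}\ge1/C$, and $\mathbf e\cdot\mD\mathbf e\ge1/C$.

\subsubsection{Bounding the Operator Norm}

Fix a small $\lambda$ and set $u=\int_0^Te^{-\lambda t}e^{t\cL}b\,dt=u_\lambda-e^{-\lambda T}e^{T\cL}u_\lambda$. We have $\|\nabla e^{T\cL}u_\lambda\|^2\le\|u_\lambda\|\|\cL u_\lambda\|\le2\|b\|^2/\lambda$. Hence $\|\nabla u-\nabla u_\lambda\|$ is small for large $T$, uniformly in $N$.

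Now $\nabla e^{t\cL}b=\E[\nabla b(\X(t))\,\Phi_t|\X]$, where $\Phi_t$ is the Jacobian of the flow at fixed noise. The quadratic forms of $\nabla b$ and of the Hessian of $U$ are sums over interacting pairs. Both are bounded in absolute value by the form of the diagonal matrix $\Lambda$ with entries $Cn_i$. Writing $|\cdot|_p$ for the $\ell^p$ norm of the singular values, we obtain $\E|\nabla b|_8^8\le CN$.

By Liouville's formula~\cite{Temam}, the logarithm of a $k$-dimensional volume grows under $\Phi_t$ at a rate no larger than the sum of the $k$ largest entries of $\Lambda$. The logarithms of the singular values of $\Phi_t$ are therefore weakly majorized by the time integrals of the ordered entries. Convexity and stationarity give, for $t\le T$,
\begin{equation}
 \E|\Phi_t|_8^8\le\frac1t\int_0^tdt'\,\E\tr e^{8t\Lambda(\X(t'))}\le C(T)N .
\end{equation}
H\"older's inequality yields $\E|\one+\nabla u|_4^4\le C(T)N$. Define $\sigma$ by capping the singular values of $\one+\nabla u$ at $\kappa$. Then $\|\one+\nabla u-\sigma\|^2\le C(T)/\kappa^2$, and Eq.~\eqref{eq:mart} follows for large $\kappa$.

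\subsection{Locality at Finite Times}
\label{sec:local}

Fix any $T$, and let $\Theta_j(\X)=\E[\Delta\x_j(T)\Delta\x_j(T)^{\mathsf T}|\X]/(2T)$. We show that for every $\delta>0$ there is a bounded function $\varphi$, independent of $N$, such that
\begin{equation}
 \limsup_{N\to\infty}\E|\Theta_j-\varphi_j|\le\delta .
 \label{eq:local}
\end{equation}
Here $\varphi_j$ is $\varphi$ evaluated on the relative positions of the particles within a fixed distance $R$ of particle $j$. The argument is a finite-propagation estimate of the kind used to construct the infinite dynamics~\cite{Lang}.

Take two stationary systems of sizes $N$ and $N'$, each with particle 1 initially at the origin. By Sec.~\ref{sec:static}, their initial configurations in the ball of radius $R$ can be coupled to agree with probability tending to one as $N,N'\to\infty$. Sample the two exteriors independently from their conditional laws, and give the common particles the same noise. Two further events have probability tending to one as $R\to\infty$, uniformly in the sizes.

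(a) No particle $j$ moves farther than $\max(R,|\x_j(0)|)^{1/2}$ before time $T$. Indeed, interchanging the labels $1$ and $j$ shows that the mean number of exceptions equals the mean number of $j$ with $\max(R,|\x_j(0)|)<\sup_{t\le T}|\Delta\x_1|^2$. This tends to zero by a dyadic decomposition in distance, the Cauchy--Schwarz inequality, and the moment bounds.

(b) $\int_0^Tn_*\,dt\le R^{1/4}$, where $n_*(t)$ is the largest $n_j(t)$, in either system, among particles starting in the ball. The same interchange bounds the mean of $\sum_jn_j(t)^p$ over these particles by $C(p)R^d$. It suffices to take $p>4d$.

On these events, a particle starting within $R/2$ of the origin interacts only with common particles that started within $3\sqrt R$ of it. Let $y(t)$ be the maximum of $e^{-|\x_j(0)|/\sqrt R}|\x_j(t)-\x'_j(t)|$ over $|\x_j(0)|\le R/2$. For the remaining common particles, (a) bounds the discrepancy by $2\sqrt R$. The pair force is Lipschitz, so
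\begin{equation}
 y(t)\le C\int_0^tdt'\,n_*(t')\big[y(t')+\sqrt R\,e^{-\sqrt R/2}\big].
\end{equation}
Gronwall's inequality gives $y(T)\le\sqrt R\exp(CR^{1/4}-\sqrt R/2)\to0$. With the moment bounds, this implies $\E|\Theta_1-\Theta_1'|\to0$ when $N,N'\to\infty$ and then $R\to\infty$.

Finally, fix large $R$ and $N'$, and let $\varphi$ be the conditional average of $\Theta_1'$ given the ball, truncated at a large level. That level depends only on $\delta$ and $T$, because the second moments are bounded. Averaging over the second exterior proves Eq.~\eqref{eq:local}.

\subsection{Self-Averaging of the Many-Particle Covariance}

Let $A=\sigma\sigma^{\mathsf T}$, with $\sigma$ from Eq.~\eqref{eq:mart} and $\delta<1$. We show that
\begin{equation}
 \Lim\,\frac1N\E\Big|\frac1t\int_0^tA\,dt'-\mD\Big|_1\le C\delta ,
 \label{eq:cov}
\end{equation}
where $|\cdot|_1$ is the trace norm and $C$ does not depend on $\kappa$.

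We use the following observation. If $\|\Psi\|$ and $\|\cL\Psi\|$ are bounded uniformly in $N$, the time average of $\cL\Psi$ has norm $O(t^{-1/2})$. This is because $\Psi(\Y)-\Psi(\X)-\int_0^t\cL\Psi\,dt'$ is a martingale with stationary increments. In particular, any $\Psi$ with uniformly bounded norm has the same late-time average as $\Psi^\lambda=\lambda(\lambda-\cL)^{-1}\Psi$, since $\Psi^\lambda-\Psi=\cL\Psi^\lambda/\lambda$. For bounded $\Psi$ the function $\Psi^\lambda$ is $C^1$ by elliptic regularity, and
\begin{equation}
 \|\Psi^\lambda\|^2+\lambda^{-1}\|\nabla\Psi^\lambda\|^2=(\Psi,\Psi^\lambda)\le\|\Psi\|^2 .
 \label{eq:res}
\end{equation}
In this subsection $\lambda$ is a new parameter, and $\sigma$ is held fixed.

\subsubsection{Off-Diagonal Blocks}

The matrix $G=A^\lambda$ is an average of values of $A$, so $0\le G\le\kappa^2$. Let $G^\circ$ be $G$ with its diagonal blocks removed, and $G^\circ_j$ its $j$th block column. The operator norm of $G^\circ$ is at most $\kappa^2$. Relabeling gives $G_{ij}\circ\tau_{jk}=G_{ik}$ for $i\ne j,k$, whence
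\begin{equation}
 |G^\circ_j-G^\circ_k|\le|G-G\circ\tau_{jk}|+2|G_{jk}| .
\end{equation}
Average this over the particles $k$ in the cell of $j$. The operator-norm bounds imply that both $|N_c^{-1}\sum_kG^\circ_k|$ and $N_c^{-1}\sum_k|G_{jk}|$ are at most $\kappa^2\sqrt{d/N_c}$. Therefore,
\begin{equation}
 |G^\circ_j|\le\frac1{N_c}\sum_{k\in c}|G-G\circ\tau_{jk}|+3\kappa^2\sqrt{d/N_c}.
\end{equation}
We now use $|G^\circ|_1\le\sqrt d\sum_j|G_j^\circ|$ and $\sum_c\sqrt{N_c}\le N(\rho\ell^d)^{-1/2}$. Equations~\eqref{eq:exchange} and~\eqref{eq:res} give $\E|G^\circ|_1/N\le C\kappa^2(\ell\sqrt\lambda+\ell^{-d/2})$. This is arbitrarily small if we take $\ell$ large and then $\lambda$ small. Since $\E|\Psi|_1/N\le\sqrt d\|\Psi\|$ for any matrix, the observation above shows that the off-diagonal blocks contribute nothing to Eq.~\eqref{eq:cov}.

\subsubsection{Diagonal Blocks}

Define $\Theta^M_j$ as $\Theta_j$, with $\M$ in place of $\Delta\X$. Then $\Theta_j^M=T^{-1}\int_0^Te^{t\cL}A_{jj}\,dt$, and
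\begin{equation}
 \Theta_j^M-A_{jj}=\cL\int_0^T(1-t/T)\,e^{t\cL}A_{jj}\,dt .
\end{equation}
Thus $A_{jj}$ and $\Theta_j^M$ have the same late-time average. For large $T$ and then large $N$, Eq.~\eqref{eq:mart} gives $\E|\Theta_j^M-\Theta_j|\le C\delta$. Also, $\E\Theta_j=\mD_T$ is within $\delta$ of $\mD$. By Eq.~\eqref{eq:local}, it remains to show that the late-time average of $\psi_j=\varphi_j-\lim_N\E\varphi_j$ vanishes.

Relabeling gives $|\psi_j^\lambda-\psi_k^\lambda|\le|\psi^\lambda-\psi^\lambda\circ\tau_{jk}|$. By Eqs.~\eqref{eq:exchange} and~\eqref{eq:res}, $\psi^\lambda_j$ differs from its average over the cell by at most $C(\varphi)\ell\sqrt\lambda$ in the mean. Making this replacement in $(\psi,\psi^\lambda)$, we obtain
\begin{equation}
 \|\psi^\lambda\|^2\le(\psi,\psi^\lambda)\le C(\varphi)\Big[\ell\sqrt\lambda+\frac1{\rho\ell^d}\E\Big|\sum_{j\in c}\psi_j\Big|\Big].
\end{equation}
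As $N\to\infty$ the last term converges to its value in the limiting state. That state is a pure phase, so the spatial ergodic theorem makes the term vanish as $\ell\to\infty$. Hence $\limsup_N\|\psi^\lambda\|\to0$ as $\lambda\to0$. This completes the proof of Eq.~\eqref{eq:cov}.

\subsection{Coupling to Independent Gaussian Displacements}

Let $e_N(t)$ be the infimum of $t^{-1/2}\|\Delta\X(t)-\Z\|$ over all couplings in which $\Z_1,\ldots,\Z_N$ are centered Gaussian vectors of covariance $2\mD t$, independent of each other and of $\X$. We show that
\begin{equation}
 \Lim\,e_N(t)=0 .
 \label{eq:coupling}
\end{equation}
We complete a martingale to a Gaussian by adding the missing covariance, a device familiar from martingale embeddings~\cite{EMZ}.

Multiplying $\Delta\X$ and $\sigma$ by $\mD^{-1/2}$, we may take $\mD=\one$. Let $\gamma=\sqrt\delta$, and divide $[0,t]$ into a fixed number $K\ge\kappa^2/\gamma$ of equal intervals. Let $Q_k$ be the integral of $A$ over the $k$th interval. Then $0\le Q_k\le\gamma t$. For large $t$ and then large $N$, Eq.~\eqref{eq:cov} and stationarity give
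\begin{equation}
 \E\,\Xi\le C\gamma^2Nt,\qquad \Xi=\sum_{k=1}^K|Q_k-(t/K)\one|_1 .
\end{equation}

Starting from $\Sigma_0=0$, let $\Pi_k$ project onto the eigenvectors of $\Sigma_{k-1}$ with eigenvalues at most $(1+\gamma)t$. Set $\Sigma_k=\Sigma_{k-1}+\Pi_kQ_k\Pi_k$. Since $\Pi_k$ commutes with $\Sigma_{k-1}$, induction gives $\Sigma_k\le(1+2\gamma)t$. Moreover,
\begin{equation}
 \Sigma_{k-1}\le t\one+\sum_{l<k}\Pi_l\,[Q_l-(t/K)\one]\,\Pi_l .
\end{equation}
Taking the trace against $\one-\Pi_k$ shows that this projection has rank at most $\Xi/(\gamma t)$. It follows that
\begin{equation}
 \E\sum_k\tr[(\one-\Pi_k)Q_k]\le(\gamma^{-1}+1)\,\E\,\Xi\le C\gamma Nt .
 \label{eq:lost}
\end{equation}

The projection $\Pi_k$ is known at the start of the $k$th interval. Applying it to $d\M$ during that interval defines a martingale $\M'$ with total quadratic variation $2\Sigma_K$. Let $\xi$ be an independent standard Gaussian vector, and put
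\begin{equation}
 \Z'=\M'(t)+\sqrt2\,[(1+2\gamma)t\one-\Sigma_K]^{1/2}\xi .
\end{equation}
The exponential martingale of $i\q\cdot\M'$ is bounded, so $\E[e^{i\q\cdot\M'+\q\cdot\Sigma_K\q}|\X]=1$ for every $\q\in\mathbb R^{dN}$. Hence $\E[e^{i\q\cdot\Z'}|\X]=e^{-(1+2\gamma)t|\q|^2}$. The vector $\Z=\Z'/\sqrt{1+2\gamma}$ thus has the required law and is independent of $\X$.

Equation~\eqref{eq:lost} gives $\|\M-\M'\|^2\le C\gamma t$. It also gives $\E\tr\Sigma_K\ge(d-C\gamma)Nt$, and therefore $\|\Z'-\M'\|^2\le C\gamma t$. Together with Eq.~\eqref{eq:mart}, and since $\delta$ is arbitrary, this proves Eq.~\eqref{eq:coupling}.

For $|t-t'|\le1$ we have $\|\Delta\X(t)-\Delta\X(t')\|\le C|t-t'|^{1/2}$. The functions $e_N$ are therefore equicontinuous on compact intervals of positive times. Consequently, if $t_0$ is large and $t_1>t_0$ is fixed, $e_N$ is uniformly small on $[t_0,t_1]$ for all large $N$.

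\subsection{Central Step: Combining the Two Scales}

At finite $N$, define the deficit
\begin{equation}
 \phi(t)=\sx+\frac d2\ln(4\pi eDt)-h(t),\qquad \frac{d\phi}{dt}=\frac d{2t}-J(t).
\end{equation}
Call a time \emph{regular} if $J(t)\le d/t$. Fix $\delta>0$, and take $\ell_*$ and $\alpha$ from Eq.~\eqref{eq:coarse}. We first bound $\phi$ at the regular times of $[t_0,t_1]$, for large $t_0$, any fixed $t_1$, and large $N$.

Choose an admissible cell side $\ell$ between $\frac12\alpha\sqrt{t/d}$ and $\alpha\sqrt{t/d}$. Equation~\eqref{eq:coarse} then gives $I(\X;\Y|\cc_\ell)\le\delta N$.

Let $\cc'$ list the cells of the points $\x_i+\Z_i$. Let $\mathbf k_i\in\mathbb Z^d$ be the difference between the unwrapped cell indices of $\x_i+\Z_i$ and $\x_i+\Delta\x_i$. The former point is uniformly distributed within its cell, so it lies within $\theta\ell$ of a face with probability at most $2d\theta$. For any $\theta\in(0,1)$ this gives
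\begin{equation}
 \frac1N\sum_i\E|\mathbf k_i|\le C\Big(\theta+\frac{\|\Delta\X-\Z\|}{\theta\ell}\Big).
\end{equation}
By Eq.~\eqref{eq:coupling}, the right-hand side can be made arbitrarily small by taking $t_0$ large. For every $a>0$ we have $H(\mathbf k_i)\le a\,\E|\mathbf k_i|+\ln\sum_{\mathbf k}e^{-a|\mathbf k|}$. We may thus ensure that $H(\cc'|\cc_\ell)\le\sum_iH(\mathbf k_i)\le\delta N$.

Given $\X$, the entries of $\cc'$ are independent. Each has entropy at least that of the periodized Gaussian minus $d\ln\ell$. The Gaussian entropy tends to $(d/2)\ln(4\pi eDt)$ as $N\to\infty$, uniformly on $[t_0,t_1]$. Since $H(\cc_\ell)\le N\ln(V/\ell^d)$,
\begin{equation}
 I(\X;\cc_\ell)\le H(\cc_\ell)-H(\cc'|\X)+H(\cc'|\cc_\ell)
 \le N\Big[\ln V-\frac d2\ln(4\pi eDt)+2\delta\Big].
\end{equation}
Adding $I(\X;\Y|\cc_\ell)$ and using Eq.~\eqref{eq:J}, we find $\phi\le3\delta$ at every regular time in $[t_0,t_1]$.

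At all other times $d\phi/dt<-d/(2t)$. If the interval contains a regular time, $\phi$ decreases after the last one, so $\phi(t_1)\le3\delta$. If it contains none, then $\phi(t_1)\le C(t_0)-(d/2)\ln(t_1/t_0)$, which is negative for large $t_1$. Thus $\Lim\phi\le0$, which is the lower bound on $h$ in Eq.~\eqref{eq:central}.

For the upper bound we use Eq.~\eqref{eq:ineq}. Since $\mD_t\to\mD>0$, we have $\eta\to0$. The quantity $\chi$ is the relative variance of the density smoothed with a Gaussian of covariance $\mD_tt$. It converges as $N\to\infty$, because the pair correlation functions are bounded and converge. In a pure phase its limit vanishes as $t\to\infty$, by the mean ergodic theorem. Hence $\epsilon\to0$, and Eq.~\eqref{eq:central} follows.

Comparing the two bounds gives $m\to0$. Equation~\eqref{eq:identity} then yields $\ln z=(d/2)\ln(4\pi eDt)-\sid+o(1)$, which is Eq.~\eqref{eq:z}.

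\end{document}
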